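\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\OOO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Lifting homomorphisms of $p$-divisible groups]
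{Lifting homomorphisms of $p$-divisible groups along formal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $G'$ be $p$-divisible groups over $k[[t]]$, where $k$ is an algebraically closed field of characteristic $p$. We describe the groups $\Hom(G\bmod t^n,G'\bmod t^n)$ for all large $n$. They are the images of finitely many lattices under the powers of one diagonal operator, and they change exactly at the terms of finitely many sequences $\alpha q^\nu+\beta$, with $q$ a power of $p$. The eigenvalues of the operator are given by differences of Newton slopes of the generic fibres. This extends Keating's theorem on formal groups of dimension one to arbitrary dimension, height, and Newton polygon. It applies to special endomorphisms on orthogonal Shimura varieties and to the multiples of a section of an abelian scheme.
\end{abstract}

\maketitle
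\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ and $G'$ be $p$-divisible groups over $R=k[[t]]$. A homomorphism of the special fibres $x:G_k\to G'_k$ has at most one lift to $R_n=R/t^nR$. We put
\[
\ell(x)=\sup\{n\ge1\mid x\text{ lifts to }R_n\}.
\]
This is the multiplicity with which the formal curve defined by $(G,G')$ meets the locus where $x$ deforms. It tends to infinity when $x$ is multiplied by increasing powers of $p$, and our first result gives the exact law of this growth. Slopes are normalised so that $\mu_{p^\infty}$ has slope $1$.

\begin{thm}\label{Th:One}
Assume that no $p^mx$ lifts to $R$. There are slopes $s$ and $s'$ of the generic fibres of $G$ and $G'$ with $\lambda=s'-s>0$, and a power $q>1$ of $p$ with $q^\lambda=p^a$ for an integer $a$, such that the following holds. For each $e\ge0$ there are rational numbers $\alpha_e>0$ and $\beta_e$ with
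\[
\ell(p^{a\nu+e}x)=\alpha_eq^\nu+\beta_e\qquad\text{for all large }\nu.
\]
In particular $\sum_m\ell(p^mx)T^m$ is a rational function of $T$.
\end{thm}

We call $\lambda=\lambda(x)$ the \emph{rate} of $x$, and we set $\lambda(x)=0$ if some $p^mx$ lifts to $R$. Our main result treats all homomorphisms at once. Let $\Lambda$ be $\Hom(G_k,G'_k)$, or any saturated $\ZZ_p$-submodule of it, and let $\Lambda_n\subseteq\Lambda$ be the lattice of elements that lift to $R_n$. The rate defines an increasing filtration of $V=\Lambda\otimes\QQ$. We choose a splitting $V=\bigoplus_\lambda V_\lambda$ of it. If all rates are zero, then $\Lambda_n$ is eventually constant.

\begin{thm}\label{Th:All}
Assume that some rate is positive. There is a power $q>1$ of $p$ such that all $q^\lambda$ are integral powers of $p$ and the following holds. Let $\varpi\in\GL(V)$ act on $V_\lambda$ as $q^\lambda$. There are lattices
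\[
L_1\supsetneq L_2\supsetneq\dots\supsetneq L_h\supsetneq\varpi L_1
\]
in $V$ and rational numbers $\alpha_i>0$ and $\beta_i$ such that the large integers $n$ with $\Lambda_n\ne\Lambda_{n+1}$ are precisely the numbers $n=\alpha_iq^\nu+\beta_i$ with $1\le i\le h$ and $\nu$ large. For such an $n$ we have
\[
\Lambda_n=\varpi^\nu L_i.
\]
\end{thm}

Thus finitely many data determine every $\Lambda_n$. The index $[\Lambda:\Lambda_n]$ lies between two positive multiples of $n^\delta$, where $\delta=\sum\lambda\dim V_\lambda$. The two theorems are proved in \S\ref{Se:One} and \S\ref{Se:All}. Proposition \ref{Pr:Rate} identifies the slope difference $\lambda(x)$ in terms of the sub-$F$-isocrystal generated by $x$. By the Serre--Tate theorem, these results also apply to homomorphisms of abelian schemes.

Over a discrete valuation ring of mixed characteristic, Grothendieck--Messing theory shows that $\ell(p^mx)$ is eventually linear in $m$. For canonical liftings, Gross \cite{Gross} computed all the lattices $\Lambda_n$. In equal characteristic the growth is exponential. Here Keating \cite{Keating} treated endomorphisms of formal modules of dimension one; see also \cite{Vollaard,Zink}. For the universal deformation of a formal group of height two, his formula gives $\ell(px)=p\ell(x)+2$ when $x\notin\ZZ_p$. It is one of the inputs of the intersection formula of Gross and Keating \cite{GK}.

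In higher dimension the problem appears as the ``decay of special endomorphisms'' in the work of Maulik, Shankar, and Tang \cite{MST1,MST2}. For generically ordinary curves in orthogonal Shimura varieties they bound $\ell(p^mx)$ from above when $x$ lies in suitable sublattices. As far as we know, no exact formula was available for general $G$ and $G'$. Unlike the results just quoted, ours concern only large $n$, and we do not compute the constants. Example \ref{Ex:Sharp} shows that neither the period nor the point where the formula begins to hold can be bounded in terms of the heights and slopes.

\medskip

The proof runs as follows. The homomorphism $x$ extends to a Frobenius-invariant horizontal section $X=\sum X_jt^j$ of the internal Hom of the Dieudonn\'e modules. As in \cite{MST1}, the denominators of $X$ obstruct the lifting of $x$. We check that $p\ell(x)$ is exactly the first index $j$ for which $X_j$ is not integral.

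The order of growth of such denominators is the subject of Dwork's theory of logarithmic growth, developed by Chiarellotto--Tsuzuki \cite{CT09,CT11} and Ohkubo \cite{Ohkubo}. That theory accounts for the exponent $\lambda$, and we use it in \S\ref{Se:Rate}. To locate the first denominator exactly we need a finer statement. We diagonalise Frobenius over a field of Hahn series. The unbounded series $X$ does not lie in this field, but its truncations do. After rescaling, they satisfy a linear recurrence up to a small relative error. An ultrametric form of Poincar\'e's theorem on such recurrences gives a matrix $U$ and a vector $z$ such that
\[
p^{a\nu}X\quad\text{and}\quad U\,\tau^\nu(z)
\]
agree in degrees below $q^\nu$ to any given $p$-adic precision when $\nu$ is large. Here $\tau$ is the $q$-Frobenius.

The first denominator of $U\tau^\nu(z)$ is governed by finitely many vanishing conditions, each of which is eventually periodic in $\nu$. This gives Theorem \ref{Th:One}. Since $z$ can be chosen linearly in $x$, it also leads to Theorem \ref{Th:All}. Formulas of the same shape were found by Kramer-Miller \cite{KM} for the ramification breaks of unit-root $F$-isocrystals of geometric origin over finite fields, likewise by studying partial valuations of solutions of Frobenius equations.

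\section{Frobenius equations}\label{Se:Frob}

This section contains the analytic part of the argument and does not involve $p$-divisible groups. Let $W=W(k)$ and $K=W[1/p]$, with valuation $v$ and absolute value normalised by $v(p)=1$ and $|p|=1/p$. The Frobenius $\sigma$ of $W$ extends to $S=W[[t]]$ and to $K[[t]]$ by $\sigma(t)=t^p$. We write $f\asymp g$ if each of $f$ and $g$ is at most a constant multiple of the other.

\subsection{Hahn series}

Let $\EEE$ be the set of formal sums $f=\sum_{i\in\QQ}f_it^i$ with bounded coefficients $f_i\in K$ such that $\{i\mid v(f_i)<N\}$ is well-ordered for every $N$. Let $\OOO\subset\EEE$ consist of the sums with coefficients in $W$. Rings of this kind are familiar from the theory of slope filtrations \cite{Kedlaya}.

The quotient $\OOO/p^N\OOO$ is the ring of Hahn series over $W/p^NW$, and $\OOO$ is the inverse limit of these rings. So $\OOO$ is a complete discrete valuation ring with uniformiser $p$ and fraction field $\EEE$. Its residue field $k((t^\QQ))$ is algebraically closed. The absolute value is $|f|=\max|f_i|$, and
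\[
\sigma\Bigl(\sum f_it^i\Bigr)=\sum\sigma(f_i)t^{pi}
\]
is an isometric automorphism that lifts Frobenius. In other words $\OOO=W(k((t^\QQ)))$. The inclusion $S[1/p]\subset\EEE$ commutes with $\sigma$.

Vectors and matrices carry the maximum norm. For a vector $f=\sum f_it^i$ over $\EEE$ or over $K[[t]]$ we put
\[
f_{<T}=\sum_{i<T}f_it^i,\qquad w(f)=\min\{i\mid |f_i|>1\},
\]
with $w(f)=\infty$ if all $f_i$ are integral. In both cases $f_{<T}$ is a vector over $\EEE$.

\begin{lemma}\label{Le:Tail}
Let $Q$ be a matrix over $\EEE$ and let $\epsilon>0$. There is a $d\ge0$ such that for every $T$ and every vector $f$ over $\EEE$ with $f_{<T}=0$ we have
\[
|(Qf)_{<T-d}|\le\epsilon|f|.
\]
\end{lemma}

\begin{proof}
The exponents at which $Q$ has a coefficient of norm $>\epsilon$ form a well-ordered set, so they are bounded below. Hence $Q=Q'+Q''$, where $Q'$ is supported in some interval $[-d,\infty)$ and $|Q''|\le\epsilon$. Now $Q'f$ is supported in $[T-d,\infty)$, and $|Q''f|\le\epsilon|f|$.
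\end{proof}

\subsection{The asymptotic form of a solution}\label{Se:Asymp}

Let $A\in\GL_r(S[1/p])$. The slopes of the $\sigma$-linear operator $A\sigma$ on $\EEE^r$ will be called the \emph{generic slopes}. By the Dieudonn\'e--Manin theorem there are $b\ge1$, integers $a_1,\dots,a_r$, and $U\in\GL_r(\EEE)$ such that
\begin{equation}\label{Eq:DM}
B\,\tau(U)=UD,\qquad D=\diag(p^{-a_1},\dots,p^{-a_r}),
\end{equation}
where $\tau=\sigma^b$ and $B=A\,\sigma(A)\cdots\sigma^{b-1}(A)$. The generic slopes are the numbers $-a_i/b$. We fix these data and put $q=p^b$.

The next lemma is an ultrametric version of the theorem of Poincar\'e and Perron on asymptotically constant recurrences. Because the norm is ultrametric, the errors need not be summable.

\begin{lemma}\label{Le:Poincare}
Let $z_\nu\in\EEE^r$ be non-zero for large $\nu$, and assume that $|z_{\nu+1}-Dz_\nu|=o(|z_\nu|)$. Then for some $a\in\{a_1,\dots,a_r\}$ the sequence $p^{a\nu}z_\nu$ has a non-zero limit.
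\end{lemma}

\begin{proof}
Let $z_{\nu,i}$ be the coordinates of $z_\nu$. For at least one $i$ the ratio $|z_{\nu,i}|/|z_\nu|$ does not tend to zero. Among these indices we choose $i$ with $a=a_i$ maximal, and we choose $\epsilon>0$ such that the ratio is $\ge\epsilon$ infinitely often. The coordinates with $a_j>a$ are $o(|z_\nu|)$. Thus for large $\nu$ we have
\[
|z_{\nu+1}|\le p^a|z_\nu|\qquad\text{and}\qquad|z_{\nu+1}-Dz_\nu|<\epsilon p^a|z_\nu|.
\]
If $|z_{\nu,i}|\ge\epsilon|z_\nu|$ for such a $\nu$, it follows that
\[
|z_{\nu+1,i}|=p^a|z_{\nu,i}|\ge\epsilon|z_{\nu+1}|.
\]
By induction this holds for all large $\nu$. So $u_\nu=p^{a\nu}z_\nu$ is bounded, and $|u_{\nu,i}|$ is eventually a positive constant. For every $j$ we get
\[
u_{\nu+1,j}-p^{a-a_j}u_{\nu,j}\longrightarrow0.
\]
If $a_j<a$, this forces $u_{\nu,j}\to0$. If $a_j=a$, it says that $u_{\nu,j}$ is a Cauchy sequence. If $a_j>a$, then $u_{\nu,j}\to0$ by the choice of $a$.
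\end{proof}

\begin{proposition}\label{Pr:Asymp}
Let $X\in K[[t]]^r$ be a non-zero solution of $X=A\sigma(X)$. There are $z\in\EEE^r$ and $a\in\{a_1,\dots,a_r\}$ with $a\ge0$ such that
\begin{enumerate}
\item\label{It:Growth} $|X_{<T}|\asymp T^{a/b}$ for $T\ge1$;
\item\label{It:Limit} $\bigl|\bigl(p^{a\nu}X-U\tau^\nu(z)\bigr)_{<q^\nu}\bigr|\to0$ as $\nu\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constant term of $X$ is non-zero, since otherwise the equation would make $X$ divisible by every power of $t$. Let $\rho_\nu=|X_{<q^\nu}|>0$. We have $X=B\tau(X)$, and $B$ involves no negative powers of $t$. Hence
\begin{equation}\label{Eq:Trunc}
X_{<qT}=\bigl(B\,\tau(X_{<T})\bigr)_{<qT}.
\end{equation}
In particular $\rho_\nu\le\rho_{\nu+1}\le|B|\rho_\nu$. We define vectors over $\EEE$ by
\[
X^{(\nu)}=X_{<3q^\nu},\qquad y_\nu=\bigl(U^{-1}X^{(\nu)}\bigr)_{<2q^\nu}.
\]
Both have norm $O(\rho_\nu)$.

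By \eqref{Eq:Trunc}, the vector $E_\nu=X^{(\nu+1)}-B\tau(X^{(\nu)})$ is supported in $[3q^{\nu+1},\infty)$. It has norm $O(\rho_\nu)$, and \eqref{Eq:DM} gives
\[
U^{-1}X^{(\nu+1)}=D\,\tau\bigl(U^{-1}X^{(\nu)}\bigr)+U^{-1}E_\nu.
\]
We truncate this at $2q^{\nu+1}$ and apply Lemma \ref{Le:Tail} to the last term. The result is
\begin{equation}\label{Eq:Rec}
|y_{\nu+1}-D\tau(y_\nu)|=o(\rho_\nu).
\end{equation}
Next, $U^{-1}X^{(\nu)}-y_\nu$ is supported in $[2q^\nu,\infty)$ and has norm $O(\rho_\nu)$. We multiply by $U$, truncate at $q^\nu$, and apply Lemma \ref{Le:Tail} again:
\begin{equation}\label{Eq:Back}
|(X-Uy_\nu)_{<q^\nu}|=o(\rho_\nu).
\end{equation}
This shows that $\rho_\nu\le|U||y_\nu|$ for large $\nu$, so that $|y_\nu|\asymp\rho_\nu$.

By \eqref{Eq:Rec}, Lemma \ref{Le:Poincare} now applies to $z_\nu=\tau^{-\nu}(y_\nu)$. It gives $a$ and $z\ne0$ with $p^{a\nu}z_\nu\to z$. Then $\rho_\nu\asymp p^{a\nu}$, which proves \eqref{It:Growth}. We have $a\ge0$ because $\rho_\nu$ is non-decreasing. Finally \eqref{It:Limit} follows from \eqref{Eq:Back} after multiplication by $p^{a\nu}$.
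\end{proof}

\subsection{The first denominator}

It remains to understand $w(U\tau^\nu(z))$ as a function of $\nu$. We begin with an elementary case of the dynamical Mordell--Lang problem. It is trivial when $k=\bar\FF_p$.

\begin{lemma}\label{Le:DML}
Let $f\in k[Y_1,\dots,Y_n]$ and $y\in k^n$. There is a $d\ge1$ such that for large $\nu$ the vanishing of $f(y_1^{q^\nu},\dots,y_n^{q^\nu})$ depends only on $\nu$ modulo $d$.
\end{lemma}

\begin{proof}
We write $f=\sum_{l=1}^gc_lf_l$, where the $c_l\in k$ are linearly independent over $\bar\FF_p$ and the $f_l$ have coefficients in some $\FF_{q^d}$. Let $L$ be the field generated over $\bar\FF_p$ by the $c_l$ and the $y_i$. It is finitely generated, so $\bigcap_mL^{p^m}=\bar\FF_p$.

We claim that the $c_l$ are linearly independent over $L^{p^m}$ for large $m$. The relations among the $c_l$ with coefficients in $L^{p^m}$ span a decreasing sequence of $L$-subspaces of $L^g$. Its stable value is defined over every $L^{p^m}$, so its reduced echelon basis has entries in $\bar\FF_p$. These basis vectors are relations among the $c_l$. Hence the stable value is zero, as claimed.

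For $0\le e<d$ and $\nu\equiv e$ modulo $d$ we have
\[
f(y^{q^\nu})=\sum_lc_l\,f_l(y^{q^e})^{q^{\nu-e}}.
\]
By the claim, for large $\nu$ this vanishes if and only if all $f_l(y^{q^e})$ vanish.
\end{proof}

\begin{proposition}\label{Pr:First}
Let $U$ be an $r\times r$ matrix over $\EEE$ and let $z\in\EEE^r$. There is a $d\ge1$ with the following property. On each residue class modulo $d$, either $w(U\tau^\nu(z))=\infty$ for all large $\nu$, or there are $\alpha,\beta\in\QQ$ such that
\[
w(U\tau^\nu(z))=\alpha q^\nu+\beta\qquad\text{for all large }\nu.
\]
\end{proposition}

\begin{proof}
Choose $N\ge1$ such that $p^NU$ and $p^Nz$ are integral, and let $\sum U_it^i$ and $\sum z_jt^j$ be their reductions modulo $p^{2N}$. These have well-ordered supports, and their coefficients lie in $W$-modules of finite length. The number $w(U\tau^\nu(z))$ is the least exponent in the support of
\begin{equation}\label{Eq:Product}
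\sum_{i,j}U_i\,\tau^\nu(z_j)\,t^{jq^\nu+i}.
\end{equation}

Call $j$ \emph{essential} if $z_j$ is not in the $W$-span of the $z_{j'}$ with $j'<j$. By finite length there are only finitely many essential indices. By induction over the support, each $z_j$ lies in the span of the $z_{j'}$ with $j'\le j$ essential. We define essential indices $i$ for the matrices $U_i$ in the same way, and the same statements hold.

The Witt coordinates of the entries of $U_i\tau^\nu(z_j)$ are fixed polynomials over $k$ in the $q^\nu$-th powers of the Witt coordinates of $z_j$. By Lemma \ref{Le:DML} there is a $d$ such that for large $\nu$ the set
\[
\Sigma=\{(j,i)\mid j\text{ and }i\text{ are essential and }U_i\tau^\nu(z_j)\ne0\}
\]
depends only on $\nu$ modulo $d$. Let us fix a residue class.

If $\Sigma$ is empty, then \eqref{Eq:Product} is zero. Otherwise let $(j,i)$ be the lexicographically least element of $\Sigma$. Then $U_{i'}\tau^\nu(z_{j'})=0$ for all pairs $(j',i')<(j,i)$, whether essential or not. If the support of $\sum z_{j'}t^{j'}$ contains indices larger than $j$, let $j^+$ be the least of them, and let $i_0$ be the least index with $U_{i_0}\ne0$. The terms of \eqref{Eq:Product} with $j'>j$ have exponent at least $j^+q^\nu+i_0$, which exceeds $jq^\nu+i$ for large $\nu$. So the least exponent in \eqref{Eq:Product} is $jq^\nu+i$.
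\end{proof}

\section{Lifting homomorphisms}

We return to the $p$-divisible groups $G$ and $G'$ over $R$. After translating the lifting problem into a Frobenius equation, we prove Theorems \ref{Th:One} and \ref{Th:All} and determine the rates.

\subsection{Dieudonn\'e modules and horizontal sections}

Let $M$ and $M'$ be the values on $S$ of the contravariant Dieudonn\'e crystals of $G$ and $G'$; see \cite[\S2]{deJong}. These are finite free $S$-modules with a connection. The Frobenius $F:\sigma^*M\to M$ is horizontal, and $pF^{-1}$ is integral. The same holds for $F':\sigma^*M'\to M'$.

The module $H=\Hom_S(M',M)$ carries a connection $\nabla$, and $H[1/p]$ carries the horizontal $\sigma$-linear operator
\[
\Phi(f)=F\circ\sigma^*(f)\circ F'^{-1}.
\]
We fix a basis of $H$ and write $\Phi=A\sigma$. Then $A\in\GL_r(S[1/p])$, and $pA$ is integral. The generic slopes are the differences $s-s'$ of slopes of the generic fibres of $G$ and $G'$. We use the notation of \S\ref{Se:Asymp} for this matrix $A$.

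Classical Dieudonn\'e theory identifies $\Hom(G_k,G'_k)$ with the set of $\Phi$-invariant elements of $H/tH=W^r$. The following is Dwork's trick.

\begin{lemma}\label{Le:Dwork}
For $x\in\Hom(G_k,G'_k)\otimes\QQ$ there is a unique $X=X(x)\in K[[t]]^r$ with constant term $x$ such that $X=A\sigma(X)$. It is $\QQ_p$-linear in $x$ and satisfies $\nabla X=0$.
\end{lemma}

\begin{proof}
The operator $\Phi$ is a $t$-adic contraction of $x+tK[[t]]^r$, so it has a unique fixed point there. If $\nabla X=Y\,dt$, then $Y=pt^{p-1}\Phi(Y)$ because $\Phi$ is horizontal. Comparing orders in $t$ gives $Y=0$.
\end{proof}

\begin{definition}
For $x$ as in Lemma \ref{Le:Dwork} and real $T\ge1$ we put
\[
|x|_T=|X(x)_{<T}|,\qquad j(x)=w(X(x)).
\]
\end{definition}

Each $|\cdot|_T$ is a norm. We have $|x|_T\le1$ if and only if $j(x)\ge T$. Since $pA$ is integral, the equation $X=A\sigma(X)$ gives
\begin{equation}\label{Eq:Step}
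|x|_T\le|x|_{pT}\le p\,|x|_T.
\end{equation}

\begin{proposition}\label{Pr:Crit}
For $x\in\Hom(G_k,G'_k)$ we have $j(x)=p\,\ell(x)$.
\end{proposition}

The inequality $j(x)\ge p\ell(x)$ underlies the estimates of \cite{MST1,MST2}.

\begin{proof}
The divided power envelope of the ideal $(t^n)$ in $W[t]$ is the free $W$-module with basis $t^i/\lfloor i/n\rfloor!$ for $i\ge0$. So its $p$-adic completion is
\[
D_n=\Bigl\{\sum_{i\ge0}c_i\frac{t^i}{\lfloor i/n\rfloor!}\;\Big|\;c_i\in W,\ c_i\to0\Bigr\}\subset K[[t]].
\]
This ring contains $S$. Finite locally free crystals over $R_n$ correspond to finite projective $D_n$-modules with a topologically quasi-nilpotent connection \cite[\S2.2]{deJong}. By de Jong and Messing \cite{dJM}, the Dieudonn\'e functor on $p$-divisible groups is fully faithful over excellent local complete intersections of characteristic $p$, and in particular over $R_n$.

It follows that the homomorphisms $G_{R_n}\to G'_{R_n}$ correspond to the horizontal $\Phi$-invariant elements of $H\otimes_SD_n$. Compatibility with the Verschiebung is automatic since $D_n$ is torsion free. By Lemma \ref{Le:Dwork}, $x$ lifts to $R_n$ if and only if $X=\sum X_it^i$ lies in $D_n^r$.

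If $X\in D_n^r$, then $X_i$ is integral for $i<pn$. Conversely, assume that $X_i$ is integral for $i<pn$. For $m\ge1$ and $p^mn\le i<p^{m+1}n$ we have $v(X_i)\ge-m$ by \eqref{Eq:Step}, while
\[
v(\lfloor i/n\rfloor!)\ge\frac{p^m-1}{p-1}.
\]
The sum of these two bounds is non-negative and tends to infinity with $m$, so $X\in D_n^r$. We have shown that $\ell(x)\ge n$ if and only if $j(x)\ge pn$.

It remains to see that $j=j(x)$ is divisible by $p$ when it is finite. The connection on $H$ is integral, so the equation $\nabla X=0$ expresses $jX_j$ as an integral combination of the $X_i$ with $i<j$. Thus $jX_j$ is integral although $X_j$ is not.
\end{proof}

\subsection{The multiples of one homomorphism}\label{Se:One}

For $x\ne0$ let $a$ and $z$ be given by Proposition \ref{Pr:Asymp} applied to $X(x)$. We put $\lambda(x)=a/b$, so that
\begin{equation}\label{Eq:Rate}
|x|_T\asymp T^{\lambda(x)}.
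\end{equation}
We also put $\lambda(0)=0$. For $x\ne0$ the number $-\lambda(x)$ is a generic slope, so $\lambda(x)$ has the form $s'-s$.

We have $\lambda(x)=0$ if and only if $X(x)$ is bounded. By Proposition \ref{Pr:Crit} this means that some $p^mx$ lifts to all $R_n$, or equivalently to $R$. Together with the following proof, this shows that $\lambda(x)$ is the rate of the introduction.

\begin{proof}[Proof of Theorem \ref{Th:One}]
Here $a>0$. By \eqref{Eq:Rate} there is an integer $e_0$, possibly negative, such that $|p^{a\nu+e}x|_{q^\nu}>1$ for all $e\le e_0$ and all $\nu\ge0$. In other words $j(p^{a\nu+e}x)<q^\nu$. For such an $e$, Proposition \ref{Pr:Asymp} \eqref{It:Limit} gives
\[
j(p^{a\nu+e}x)=w\bigl(U\tau^\nu(p^ez)\bigr)\qquad\text{for large }\nu.
\]
We apply Proposition \ref{Pr:First} to the $a$ integers $e$ with $e_0-a<e\le e_0$, using a common modulus $d$. On each residue class of $\nu$ modulo $d$, the left hand side is eventually of the form $\alpha q^\nu+\beta$. Here $\alpha>0$ because $j(p^mx)\to\infty$ as $m\to\infty$.

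The exponents $a\nu+e$ cover all residue classes modulo $ad$. The theorem now follows from Proposition \ref{Pr:Crit}, with $(ad,q^d)$ in place of $(a,q)$.
\end{proof}

\subsection{The lattices of liftable homomorphisms}\label{Se:All}

Let $\Lambda$ be a saturated submodule of $\Hom(G_k,G'_k)$ and let $V=\Lambda\otimes\QQ$. By \eqref{Eq:Rate}, the elements of rate $\le\lambda$ form a subspace $V^{\le\lambda}$. We fix a decomposition $V=\bigoplus V_\lambda$ with $V^{\le\lambda}=\bigoplus_{\mu\le\lambda}V_\mu$, and we write $x=\sum x_\lambda$ accordingly. Every non-zero element of $V_\lambda$ has rate $\lambda$. First we make \eqref{Eq:Rate} uniform in $x$.

\begin{lemma}\label{Le:Uniform}
We have $|x|_T\asymp\max_\lambda T^\lambda|x_\lambda|_1$, with constants independent of $x\in V$ and of $T\ge1$.
\end{lemma}

\begin{proof}
Assume first that $x\in V_\lambda$. Applying \eqref{Eq:Rate} to a basis of $V_\lambda$, we get $|x|_T\le CT^\lambda|x|_1$ for some $C$. The function $x\mapsto\inf_TT^{-\lambda}|x|_T$ is positive on $V_\lambda\setminus\{0\}$ by \eqref{Eq:Rate}. It is locally constant there by the upper bound and the ultrametric inequality. Since the unit sphere is compact, we can increase $C$ so that
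\begin{equation}\label{Eq:Pure}
C^{-1}T^\lambda|x|_1\le|x|_T\le CT^\lambda|x|_1\qquad\text{for all $\lambda$ and all }x\in V_\lambda.
\end{equation}

For general $x$ the upper bound follows, and we must exclude cancellation between the components. Let $x_\lambda$ and $x_\mu$ be non-zero with $\lambda\ne\mu$. By \eqref{Eq:Pure}, the equality $|x_\lambda|_{p^iT}=|x_\mu|_{p^iT}$ holds for at most $1+4\log_p(C)/|\lambda-\mu|$ integers $i\ge0$. So there is an $I$, independent of $x$ and $T$, such that for some $0\le i\le I$ the non-zero components of $x$ have distinct norms $|\cdot|_{p^iT}$. By \eqref{Eq:Step} we get
\[
p^I|x|_T\ge|x|_{p^iT}=\max_\lambda|x_\lambda|_{p^iT}\ge\max_\lambda|x_\lambda|_T,
\]
and \eqref{Eq:Pure} gives the lower bound.
\end{proof}

For $T\ge1$ we consider the lattice
\[
\Lambda(T)=\{x\in V\mid j(x)\ge T\}=\{x\in V\mid |x|_T\le1\}.
\]
We have $\Lambda(1)=\Lambda$ since $\Lambda$ is saturated, and $\Lambda(pn)=\Lambda_n$ by Proposition \ref{Pr:Crit}. Lemma \ref{Le:Uniform} has the following immediate consequence.

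\begin{corollary}\label{Co:Index}
Let $\Lambda'_n=\bigoplus_\lambda p^{\lceil\lambda\log_pn\rceil}(\Lambda\cap V_\lambda)$. There is a $c$ such that $p^c\Lambda'_n\subseteq\Lambda_n\subseteq p^{-c}\Lambda'_n$ for all $n$. In particular $[\Lambda:\Lambda_n]\asymp n^\delta$ with $\delta=\sum\lambda\dim V_\lambda$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{Th:All}]
We start with $q=p^b$ as in \S\ref{Se:Asymp}. Then $b\lambda$ is an integer for every rate $\lambda$, and we let $\varpi$ act on $V_\lambda$ as $q^\lambda$. By Lemma \ref{Le:Uniform} there is a $c\ge0$ such that for all $\nu\ge1$ we have
\begin{equation}\label{Eq:Sandwich}
p^c\Lambda\subseteq\varpi^{-\nu}\Lambda(T)\subseteq p^{-c}\Lambda\qquad\text{when }q^{\nu-1}\le T\le q^\nu.
\end{equation}
For $y\in p^{-c}\Lambda$ let
\[
f_\nu(y)=\min\{j(\varpi^\nu y),\,q^\nu\}.
\]
By the first inclusion of \eqref{Eq:Sandwich} for $T=q^\nu$, this depends only on the class of $y$ in the finite group $p^{-c}\Lambda/p^c\Lambda$.

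Let $y$ be a representative of such a class. We apply Proposition \ref{Pr:Asymp} to $X(y_\lambda)$ for each non-zero component $y_\lambda$, and we let $z(y)$ be the sum of the resulting vectors. The matrix $U$ is the same for all components. Hence
\[
\bigl|\bigl(X(\varpi^\nu y)-U\tau^\nu(z(y))\bigr)_{<q^\nu}\bigr|\longrightarrow0,
\]
and therefore $f_\nu(y)=\min\{w(U\tau^\nu(z(y))),q^\nu\}$ for large $\nu$.

Let us call a function of $\nu$ \emph{elementary} if it has the form $\alpha q^\nu+\beta$ with $\alpha,\beta\in\QQ$. Two elementary functions are either identical, or one of them is strictly larger for all large $\nu$. The functions $q^{\nu-1}$ and $q^\nu$ are elementary. By Proposition \ref{Pr:First} there is a $d$ such that on each residue class modulo $d$, each of the finitely many functions $\nu\mapsto f_\nu(y)$ is eventually elementary.

By the second inclusion of \eqref{Eq:Sandwich}, the values of $j$ on $V$ that lie in the interval $[q^{\nu-1},q^\nu)$ are the values of $f_\nu$ in this interval. For such a value $T=f_\nu(y)$ we have
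\[
\varpi^{-\nu}\Lambda(T)=\{y'\in p^{-c}\Lambda\mid f_\nu(y')\ge f_\nu(y)\}.
\]
Let $\nu$ be large and vary in a fixed class modulo $d$. Then the values of $j$ in $[q^{\nu-1},q^\nu)$ are given by a fixed ordered list of elementary functions. For each member $T$ of the list, the lattice $\varpi^{-\nu}\Lambda(T)$ is independent of $\nu$.

We now join $d$ consecutive intervals and replace $(q,\varpi)$ by $(q^d,\varpi^d)$. For all large $\nu$, the values of $j$ in $[q^\nu,q^{\nu+1})$ are then elementary functions $T_1(\nu)<\dots<T_h(\nu)$, and
\[
\Lambda(T_i(\nu))=\varpi^\nu L_i
\]
for fixed lattices $L_i$. The leading coefficients of the $T_i$ are positive since $T_i(\nu)\ge q^\nu$. As some rate is positive, $j$ takes arbitrarily large finite values, so $h\ge1$. Distinct values of $j$ give distinct lattices, and the value following $T_h(\nu)$ is $T_1(\nu+1)$. This gives the chain of strict inclusions.

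Finally, by Proposition \ref{Pr:Crit} we have $\Lambda_n\ne\Lambda_{n+1}$ if and only if $pn$ is a value of $j$. The theorem follows with $\alpha_iq^\nu+\beta_i=T_i(\nu)/p$.
\end{proof}

\subsection{Determination of the rates}\label{Se:Rate}

By an \emph{$F$-isocrystal} we mean a finite free $S[1/p]$-module $N$ with a connection and a horizontal isomorphism $\sigma^*N\cong N$. A \emph{subobject} is a saturated submodule that is stable under the connection and Frobenius. It is again an $F$-isocrystal since $S[1/p]$ is a principal ideal domain.

If $N$ is a subobject of $H[1/p]$, the proof of Lemma \ref{Le:Dwork} shows that $x\in N/tN$ if and only if $X(x)\in N\otimes K[[t]]$. We can view $X(x)$ as a linear map $H[1/p]^\vee\to K[[t]]$ that commutes with the connections and with Frobenius. Its kernel is a subobject. The annihilator $H_x$ of this kernel is the smallest subobject of $H[1/p]$ whose special fibre contains $x$.

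We will use the following form of a theorem of Chiarellotto--Tsuzuki and Ohkubo.

\begin{theorem}[\cite{CT11,Ohkubo}]\label{Th:CTO}
Let $N\ne0$ be an $F$-isocrystal with largest generic slope $\lambda$. There is a non-zero subobject $N'\subseteq N$ with the following property. Let $Y:N'\to K[[t]]$ be a non-zero linear map that commutes with the connections and with Frobenius. If $\mu\ge0$ and $|Y(f)_{<T}|=O(T^\mu)$ for all $f\in N'$, then $\mu\ge\lambda$.
\end{theorem}

Namely, $N'$ is the maximally PBQ (``pure of bounded quotient'') submodule of \cite[\S5]{CT11}, whose largest generic slope is again $\lambda$. For PBQ modules, Ohkubo proves the conjecture of Chiarellotto and Tsuzuki that the solutions of logarithmic growth $\mu$ are those of Frobenius slopes $\le\mu-\lambda$. The solution $Y$ has slope $0$.

\begin{proposition}\label{Pr:Rate}
For $x\ne0$, the smallest generic slope of $H_x$ is $-\lambda(x)$.
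\end{proposition}

\begin{proof}
Let $-\lambda$ be the smallest generic slope of $H_x$. Proposition \ref{Pr:Asymp} applied to $H_x$ shows that $-\lambda(x)$ is a generic slope of $H_x$, so $\lambda(x)\le\lambda$. On the other hand, $X(x)$ is injective on $N=H_x^\vee$, and the largest generic slope of $N$ is $\lambda$. Theorem \ref{Th:CTO} applies to the restriction of $X(x)$ to $N'$. With \eqref{Eq:Rate} it gives $\lambda(x)\ge\lambda$.
\end{proof}

\begin{corollary}
For $\lambda\ge0$ let $H^\lambda$ be the largest subobject of $H[1/p]$ whose generic slopes are all $\ge-\lambda$. Then $V^{\le\lambda}=V\cap(H^\lambda/tH^\lambda)$.

If $G_k$ and $G'_k$ are non-zero and isoclinic of the same slope, and if $\Lambda=\Hom(G_k,G'_k)$, then $\dim V^{\le\lambda}$ is the rank of $H^\lambda$. In that case the largest rate is the largest generic slope of $G'$ minus the smallest generic slope of $G$.
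\end{corollary}

\begin{proof}
The first assertion restates Proposition \ref{Pr:Rate}. In the isoclinic case the special fibre of every subobject of $H[1/p]$ has slope zero, so it has a basis of $\Phi$-invariant elements. This gives the other assertions.
\end{proof}

\section{Special endomorphisms and multiples of points}

In this section we compare the theorems with the known cases and apply them to points of formal groups. The last application also provides examples which show that the statements cannot be made more uniform.

\subsection{The case of a single positive rate}

\begin{example}
Let $G=G'$ be the universal deformation over $k[[t]]$ of a one-dimensional formal group of height two. Then $\Lambda=\End(G_k)$ is the maximal order of a quaternion division algebra; let $\Pi$ be a uniformiser. Keating's theorem \cite{Keating,Vollaard} says that the distinct lattices $\Lambda_n$ are the orders $\ZZ_p+\Pi^i\Lambda$. The last $n$ for which such an order occurs is
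\[
\frac{(p+1)p^\nu-2}{p-1}\quad\text{if }i=2\nu,\qquad\quad
\frac{2p^{\nu+1}-2}{p-1}\quad\text{if }i=2\nu+1.
\]
This is the situation of Theorem \ref{Th:All} with $q=p$ and $h=2$. The space $V_0$ is $\QQ_p$, and $V_1$ is a complement.
\end{example}

\begin{corollary}\label{Co:Special}
Assume that $V$ lies in the special fibre of a subobject of $H[1/p]$ with only one negative generic slope $-\lambda$. Let $\Lambda_\infty=\bigcap_n\Lambda_n$. Then every $x\in\Lambda$ outside $\Lambda_\infty\otimes\QQ$ has rate $\lambda$, and
\[
[\Lambda:\Lambda_n]\asymp n^{\lambda\,\mathrm{rank}(\Lambda/\Lambda_\infty)}.
\]
If $\Lambda_\infty=0$, the operator $\varpi$ of Theorem \ref{Th:All} is a scalar. In that case the $\Lambda_n$ fall into finitely many homothety classes.
\end{corollary}

\begin{proof}
By Proposition \ref{Pr:Asymp} applied to the subobject, the only possible rates are $0$ and $\lambda$. Moreover $V_0=\Lambda_\infty\otimes\QQ$. Now use Corollary \ref{Co:Index} and Theorem \ref{Th:All}.
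\end{proof}

\begin{remark}
Consider a formal curve in the special fibre of a GSpin Shimura variety with good reduction. Let $G=G'$ be the $p$-divisible group of the Kuga--Satake abelian scheme, and let $\Lambda$ be the lattice of special endomorphisms of $G_k$; see \cite{MST2}. By definition $\Lambda$ lies in the special fibre of a subobject of K3 type. If the generic point of the curve has finite height $g$, this subobject has generic slopes in $\{-1/g,0,1/g\}$.

Thus Corollary \ref{Co:Special} applies with $\lambda=1/g$. For every special endomorphism $x$ with no liftable multiple, $\ell(p^mx)$ is given by the formula of Theorem \ref{Th:One} and has the order of $p^{gm}$. The generically ordinary case of \cite{MST1,MST2} is $g=1$. The explicit bounds for small $m$ that are needed there do not follow from our results.
\end{remark}

\subsection{Multiples of a point}

Let $\Gamma$ be a $p$-divisible group over $R$ with connected special fibre. For a point $P\in\varprojlim\Gamma(R_n)$ of its formal group, let $\ord(P)$ be the supremum of all $n$ with $P=0$ in $\Gamma(R_n)$. This is the least $t$-adic order of the coordinates of $P$.

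\begin{corollary}\label{Co:Point}
Assume that $P$ has infinite order. There are a slope $\lambda>0$ of the generic fibre of $\Gamma$ and a power $q>1$ of $p$, with $q^\lambda=p^a$ for an integer $a$, such that for each $e\ge0$ we have
\[
\ord(p^{a\nu+e}P)=\alpha_eq^\nu+\beta_e\qquad\text{for all large }\nu,
\]
where $\alpha_e>0$ and $\beta_e$ are rational.
\end{corollary}

\begin{proof}
Over each $R_n$ we push out the sequence
\[
0\to\ZZ\to\ZZ[1/p]\to\QQ_p/\ZZ_p\to0
\]
along $P:\ZZ\to\Gamma$. This gives an extension $G'$ of $G=\QQ_p/\ZZ_p$ by $\Gamma$ over $R$. Over $k$ it has a unique splitting $x:G_k\to G'_k$.

The homomorphism $p^mx$ lifts to $R_n$ if and only if $p^m$ kills the class of the extension over $R_n$. The group $\Gamma(R_n)$ is killed by a power of $p$, so $\Hom(\ZZ[1/p],\Gamma(R_n))=0$. Hence the connecting map $\Gamma(R_n)\to\Ext^1_{R_n}(\QQ_p/\ZZ_p,\Gamma)$ is injective. It follows that $\ell(p^mx)=\ord(p^mP)$, and Theorem \ref{Th:One} applies.
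\end{proof}

In particular, let $P$ be a section of infinite order of an abelian scheme over $R$ that reduces to zero. The order of contact of $NP$ with the zero section depends only on $v(N)$, and for large $v(N)$ it is given by Corollary \ref{Co:Point}. For elliptic curves such formulas are known from the theory of divisibility sequences \cite{Naskrecki}.

\begin{example}\label{Ex:Sharp}
Let $\Gamma_1$ be the one-dimensional formal group over $\FF_p$ with $[p](Y)=Y^{p^2}$. Its Frobenius kernel is $\alpha_p$. For $u\in k$ let $\pi:\Gamma_1^2\to\Gamma$ be the quotient by the copy of $\alpha_p$ with tangent vector $(1,u)$. We view $\Gamma$ as a constant group over $R$; it has height $4$ and slope $1/2$. For $c\in k$ let $P=\pi(t,ct)$, a point of infinite order. Then
\[
p^mP=\pi\bigl(t^{p^{2m}},\,c^{p^{2m}}t^{p^{2m}}\bigr).
\]
The kernel of $d\pi$ is spanned by $(1,u)$. So $\ord(p^mP)=p^{2m}$ if $c^{p^{2m}}\ne u$, and $\ord(p^mP)\ge2p^{2m}$ otherwise.

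If $u=c$ has degree $d$ over $\FF_{p^2}$, the second case occurs exactly when $d\mid m$. Then the period $a$ in Theorem \ref{Th:One} must be a multiple of $d$. If $c$ is transcendental and $u=c^{p^{2m_0}}$, the second case occurs only for $m=m_0$. Then the eventual formula fails at $m_0$, which can be arbitrarily large.
\end{example}

\begin{remark}
The base has to be a curve. Let $R$ be any complete noetherian local $k$-algebra with residue field $k$, and let $f_1,\dots,f_g$ generate its maximal ideal. We apply the construction in the proof of Corollary \ref{Co:Point} to $\Gamma=\mu_{p^\infty}^g$ and $P=(1+f_1,\dots,1+f_g)$. The locus where $p^mx$ lifts is defined by the ideal $(f_1^{p^m},\dots,f_g^{p^m})$. Its length is the Hilbert--Kunz function of $R$, whose leading coefficient can be irrational by \cite{Brenner}.
\end{remark}

\end{document}
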